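\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\usepackage{geometry}
\usepackage{hyperref}

\title[Restriction in Banach spaces]{Fourier restriction theorems in Banach spaces of nontrivial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\begin{abstract}
We prove that functions with values in a Banach space $X$ satisfy a nontrivial Fourier restriction inequality for the sphere, or for any submanifold of finite type, if and only if $X$ has nontrivial type. For spaces of Fourier type $r$ we obtain a Stein--Tomas theorem in every dimension and a restriction theorem for the circle, both sharp up to endpoints. When $r\le 4/3$ we find the critical Lebesgue exponent for restriction to spheres of every dimension. The main new tool is an $\varepsilon$-removal theorem which needs neither Plancherel's theorem nor interpolation with a Hilbert space.
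\end{abstract}
\maketitle

\section{Introduction}

Let $M\subset\R^d$ be a smooth submanifold of dimension $n\ge1$ and codimension $k\geq1$, with surface measure $\sigma$, and let $X\neq\{0\}$ be a complex Banach space. We say that $\mathrm R_X(p\to q)$ holds if, for each compact $S\subset M$, there is a constant $C$ such that
\begin{equation}\label{restr}
\|\widehat f\|_{L^q(S;X)}\le C\|f\|_{L^p(\R^d;X)}
\end{equation}
for all $X$-valued Schwartz functions $f$. This is trivial for $p=1$. The \emph{vector-valued restriction problem} is to decide which spaces admit an estimate with $p>1$, and to find the exponents.

The scalar problem goes back to Stein. It was solved for the circle by Fefferman \cite{Fef} and Zygmund \cite{Zyg}, and for spheres and $q=2$ by Stein and Tomas \cite{Tomas,Stein}; see Greenleaf \cite{Greenleaf} for other manifolds. Recent preprints establish the whole conjectured range for spheres: see \cite{OpenAI} for $d=3$, and \cite{Chung} with the references there for all $d\geq3$. These estimates extend at once to Hilbert spaces.

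Beyond Hilbert spaces, Plancherel's theorem fails, even up to a constant \cite{Kwapien}. Its substitute is Peetre's notion \cite{Peetre}: $X$ has \emph{Fourier type} $r\in(1,2]$ if the Fourier transform maps $L^r(\R;X)$ boundedly to $L^{r'}(\R;X)$. Bourgain \cite{Bou82,Bou88} proved that $X$ has some Fourier type $r>1$ exactly when it has nontrivial Rademacher type.

We know of two kinds of restriction results in this setting. First, if $X=[X_0,H]_{2/r'}$ is a complex interpolation space with $H$ Hilbert, then $X$ has Fourier type $r$, and one may interpolate the Hilbert-valued estimates with $\mathrm R_{X_0}(1\to\infty)$. For the sphere this gives $\mathrm R_X(p\to q)$ when
\begin{equation}\label{expected}
p'>\max\Big\{\frac{d}{d-1}\,r',\ \frac{d+1}{d-1}\,q\Big\}.
\end{equation}
Second, R.~Shahmurov and V.~Shahmurov \cite{Sh1,Sh2,Sh3} have recently studied Stein--Tomas inequalities in which $\widehat f$ is measured in the $\gamma$-radonifying norm, and have found the sharp type hypothesis for them. That norm dominates the norm of $L^2(S;X)$ only when $X$ has cotype $2$ \cite[Chapter 9]{HNVW2}. To the best of our knowledge, it was open whether \eqref{restr} holds for any $p>1$ in a general space of nontrivial type.

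In this paper we settle this question. We also show that Fourier type alone yields the range \eqref{expected} in the plane, and sharp portions of it in all dimensions.

\subsection{Submanifolds of finite type}
Recall that $M$ is of \emph{finite type} if it has no contact of infinite order with an affine hyperplane. Our first result is the analogue of Bourgain's theorem for restriction.

\begin{theorem}\label{thmtype}
Let $M$ be of finite type. Then $\mathrm R_X(p\to q)$ holds for some $p>1$ and $q\ge1$ if and only if $X$ has nontrivial type.
\end{theorem}

To state a quantitative version, let $\Pi_\omega$ be the orthogonal projection onto $T_\omega M$. For $0<\gamma\le n$, we say that $M$ is \emph{$\gamma$-curved} if, for each compact $S\subset M$,
\[
\sigma\{\omega\in S:\ |\Pi_\omega v|\le\eta\}\le C_S\,\eta^\gamma\qquad(|v|=1,\ \eta>0).
\]
A manifold of finite type is $\gamma$-curved for some $\gamma$. A hypersurface with at least $\gamma$ nonzero principal curvatures at each point is $\gamma$-curved. Both facts are checked in Section \ref{seccurved}.

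\begin{theorem}\label{thmST}
Let $M$ be $\gamma$-curved and let $X$ have Fourier type $r\in(1,2]$. Then $\mathrm R_X(p\to q)$ holds whenever
\[
p'>\Big(1+\frac{2k}{\gamma}\Big)\max\{q,r'\}.
\]
\end{theorem}

For the sphere, the factor $1+2k/\gamma$ equals $\frac{d+1}{d-1}$. The range is then sharp up to the endpoint for every $q\ge r'$, and for $q=r=2$ it is the open Stein--Tomas range. There is no $TT^*$ argument in this generality. We use the Hausdorff--Young inequality to pass between scales, and we dominate the remaining bilinear terms by positive ones. On a ball of radius $R$ this loses a factor $R^\varepsilon$, which the next theorem removes.

\begin{theorem}\label{thmeps}
Let $M$ be $\gamma$-curved, let $X$ have Fourier type $r$, and let $1<p\le r$ and $p\le q\le r'$. Suppose that, for all compact $S\subset M$, all $\varepsilon>0$ and all $R\ge1$,
\begin{equation}\label{local}
\|\widehat f\|_{L^q(S;X)}\le C_{S,\varepsilon}R^\varepsilon\|f\|_{L^p(\R^d;X)}
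\end{equation}
whenever $f$ is supported in a ball of radius $R$. Then $\mathrm R_X(p_1\to q)$ holds for all $1\le p_1<p$.
\end{theorem}

The scalar prototype is due to Tao \cite{Tao}. His proof rests on the almost orthogonality in $L^2(S)$ of the contributions of distant balls. Fourier type only provides cancellation between characters, and we do not assume that $X$ satisfies any martingale inequality. We therefore use a Riesz product to compare the nonlinear phases with characters of an auxiliary variable.

\subsection{Hypersurfaces with nonvanishing curvature}
Our last theorem goes beyond the Stein--Tomas exponent.

\begin{theorem}\label{thmBG}
Let $M$ be a hypersurface with nonvanishing Gaussian curvature, and let $X$ have Fourier type $r\in(1,2]$. Then $\mathrm R_X(p\to q)$ holds whenever
\[
p'>\max\Big\{\frac{d}{d-1}\,r',\ 3q,\ 4\Big\}.
\]
\end{theorem}

By Proposition \ref{propsharp}, the space $\ell^{r'}$ admits no estimate outside the closure of \eqref{expected}. Hence, for $d=2$, Theorem \ref{thmBG} gives the whole range for the class of spaces of Fourier type $r$, up to its boundary. If $r'\ge4(d-1)/d$, and so in every dimension if $r\le4/3$, it shows that the critical exponent for this class is exactly $p'=r'd/(d-1)$.

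We do not obtain the endpoints. For $d\ge3$ and $q<r'$ we obtain only a part of \eqref{expected}, which leaves the following question.

\begin{quest}
Does Fourier type $r$ imply $\mathrm R_X(p\to q)$ for the sphere in the whole range \eqref{expected} when $d\ge3$?
\end{quest}

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\dd x$, and $\rho=r'$ throughout. The symbol $\fint$ denotes an average, and $|P|$ is the cardinality of a finite set $P$. Constants in $\lesssim$ may depend on the exponents, the piece of surface under consideration and the Fourier type constant of $X$. Further dependence is shown by subscripts. On $\R^m$, $m\le d$, we put
\[
w_L(x)=L^{-m}(1+|x|/L)^{-2d},
\]
so that $w_L*w_{L'}\lesssim w_{L'}$ for $L\le L'$. We use freely that Fourier type $r$ passes to $X^*$, to smaller exponents, and from $\R$ to $\R^m$ \cite[Section 2.4]{HNVW1}.

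\section{Proof of Theorem \ref{thmeps}}\label{seceps}

\subsection{Reduction to exponential sums}
Let $U=[-\frac12,\frac12]^n$. After a finite covering and affine changes of variables, we may take $S=\Sigma(U)$. Here $\Sigma(\xi)=(\xi,\phi(\xi))$, the map $\phi:\R^n\to\R^k$ is smooth, and $\Sigma(3U)\subset M$. For $y=(y',y'')\in\R^n\times\R^k$ put
\[
\pi_\xi y=\nabla_\xi\big(y\cdot\Sigma(\xi)\big)=y'+D\phi(\xi)^{T}y''.
\]
Since $M$ is $\gamma$-curved,
\begin{equation}\label{sublevel}
\big|\{\xi\in3U:\ |\pi_\xi v|\le\eta|v|\}\big|\lesssim\eta^\gamma\qquad(v\ne0,\ \eta>0).
\end{equation}
With $\delta=\min\{\gamma,1\}/6$, it follows that every Lipschitz function $c$ on $2U$ satisfies
\begin{equation}\label{decay}
\Big|\int_Uc(\xi)e(v\cdot\Sigma(\xi))\dd\xi\Big|\lesssim\big(\|c\|_\infty+\operatorname{Lip}c\big)|v|^{-\delta}.
\end{equation}
Indeed, normalize $c$, assume $|v|\ge8$, and put $\ell=|v|^{-2/3}$. Averaging over shifts of $\xi$ shows that the integral equals
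\[
\int_Uc(\xi)e(v\cdot\Sigma(\xi))\fint_{|h|_\infty\le\ell}e(\pi_\xi v\cdot h)\dd h\dd\xi+O(\ell+|v|\ell^2).
\]
The inner average is $O(|v|^{-1/6})$ unless $|\pi_\xi v|\le|v|^{5/6}$, and the latter happens on a set of measure $O(|v|^{-\gamma/6})$.

For a finite set $P\subset\Z^d$ define
\[
A(P)=\sup_{\|a_y\|\le1}\Big\|\sum_{y\in P}a_y\,e(-y\cdot\Sigma(\xi))\Big\|_{L^q(U;X)}.
\]
This quantity is subadditive and translation invariant, and $1\le A(P)\le|P|$ for $P\ne\emptyset$. Test \eqref{local} on $\sum_ya_y1_{y+[0,c]^d}$, with $c$ so small that $|\widehat{1_{[0,c]^d}}|$ is bounded below on $S$. We obtain
\begin{equation}\label{localA}
A(P)\lesssim_\varepsilon(1+\diam P)^\varepsilon|P|^{1/p}\qquad(\varepsilon>0).
\end{equation}
\emph{This is the only consequence of \eqref{local} that we use.} We shall prove that
\begin{equation}\label{globalA}
A(P)\lesssim_\varepsilon|P|^{1/p+\varepsilon}\qquad(\varepsilon>0).
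\end{equation}

To see that this suffices, let $\sum_y\|a_y\|^{p_1}=1$. For $j\ge0$, at most $2^{(j+1)p_1}$ coefficients have norm in $(2^{-j-1},2^{-j}]$. If $p_1(1/p+\varepsilon)<1$, we may sum \eqref{globalA} over these level sets, and we conclude that $(a_y)\mapsto\sum_ya_ye(-y\cdot\Sigma)$ maps $\ell^{p_1}(X)$ to $L^q(U;X)$. The theorem then follows from Minkowski's and H\"older's inequalities and the identity
\[
\widehat f(\Sigma(\xi))=\int_{[0,1)^d}e(-x\cdot\Sigma(\xi))\sum_{y\in\Z^d}f(x+y)e(-y\cdot\Sigma(\xi))\dd x.
\]

\subsection{Two splitting lemmas}
We use Fourier type in the following local form.

\begin{lemma}\label{lemHY}
Let $Y$ have Fourier type $r$, and let $\rho\le s<\infty$ and $L>0$. Let $h_i:\R^m\to Y$ be finitely many bounded continuous functions with spectra in balls $B(\zeta_i,C_0/L)$, where the points $\zeta_i$ are $1/L$-separated. Then, for every $x$,
\[
\Big(\fint_{|z|_\infty\le L}\Big\|\sum_ih_i(x+z)\Big\|^s\dd z\Big)^{1/s}\lesssim_{C_0}\Big(\sum_i\big(\|h_i\|*w_L(x)\big)^{s'}\Big)^{1/s'}.
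\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $L=1$. Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on $[-1,1]^m$ and with $\widehat\eta$ supported in the unit ball. The functions $\widehat{\eta h_i}$ are bounded by $\|\eta h_i\|_1$, and their supports have bounded measure and bounded overlap. As $Y$ has Fourier type $s'$,
\[
\Big\|\sum_i\eta h_i\Big\|_s\lesssim\Big\|\sum_i\widehat{\eta h_i}\Big\|_{s'}\lesssim_{C_0}\Big(\sum_i\|\eta h_i\|_1^{s'}\Big)^{1/s'}.\qedhere
\]
\end{proof}

In particular, since $q\le\rho$ and $p\le r$, for $b_i\in X$ and $1/L$-separated $\zeta_i$ we have
\begin{equation}\label{HYsum}
\fint_{|z|_\infty\le L}\Big\|\sum_ib_i\,e(\zeta_i\cdot z)\Big\|^q\dd z\lesssim\Big(\sum_i\|b_i\|^p\Big)^{q/p}.
\end{equation}

Fix an integer $\kappa\ge2$ with $\gamma(\kappa-1)\ge\rho+2$. The first splitting lemma separates clusters whose mutual distances lie in a limited range.

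\begin{lemma}\label{lemone}
There is $C_1\ge1$ with the following property. Let $N\ge2$, $D\ge1$, $|P|\le N$ and $\diam P\le D^2$. Suppose that $P$ is partitioned into sets $P_i$ of diameter at most $D$, at mutual distances at least $N^\kappa D$. Then
\[
A(P)\le C_1\Big(\sum_iA(P_i)^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
We may assume $0\in P$. Fix coefficients with $\|a_y\|\le1$, and let $F$ and $F_i$ be the corresponding exponential sums over $P$ and $P_i$. Choose $y_i\in P_i$ and put $\ell=(ND)^{-1}$. For $\xi\in U$, $|h|_\infty\le\ell$ and $y\in P_i$,
\[
y\cdot\Sigma(\xi+h)=y\cdot\Sigma(\xi)+\pi_\xi y_i\cdot h+O(D\ell+D^2\ell^2).
\]
The error is $O(1/N)$, so
\[
F(\xi+h)=\sum_iF_i(\xi)e(-\pi_\xi y_i\cdot h)+O(1).
\]
By \eqref{sublevel}, the points $\pi_\xi y_i$ are $1/\ell$-separated for all $\xi$ outside a set of measure $\lesssim N^{2+\gamma(1-\kappa)}\le N^{-q}$. On that set we use $\|F\|\le N$, and elsewhere we use \eqref{HYsum}. This gives
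\[
\int_U\|F\|^q\lesssim\int_U\fint_{|h|_\infty\le\ell}\|F(\xi+h)\|^q\dd h\dd\xi\lesssim1+\int_U\Big(\sum_i\|F_i\|^p\Big)^{q/p}.
\]
We conclude by Minkowski's inequality, since $q\ge p$ and $A(P_i)\ge1$.
\end{proof}

The second lemma puts no restriction on the diameter of $P$. It is the main step of the proof.

\begin{lemma}\label{lemriesz}
Let $\lambda=(\rho+1)/\delta$. Suppose that $P$ is partitioned into $K$ sets $P_i$ of diameter at most $D$, and that $|P|\le D$. Then $P$ has a partition into sets $P'_l$ such that
\[
\diam P'_l\le(3K)^{\lambda K}D^\lambda,\qquad A(P)\lesssim\Big(\sum_lA(P'_l)^p\Big)^{1/p}.
\]
The implicit constant does not depend on $K$ or $D$.
\end{lemma}

\begin{proof}
Choose $y_i\in P_i$ and put $\Delta=(3^KD^{q+1})^{1/\delta}$. Let $V\subset\R^K$ be the span of all $\alpha\in\{-1,0,1\}^K$ with $|\sum_i\alpha_iy_i|\le\Delta$. Write $i\sim j$ if $\mathbf e_i-\mathbf e_j\in V$, and let the sets $P'_l$ be the unions of the $P_i$ over the equivalence classes.

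Choose a basis of $V$ among the vectors $\alpha$ above. If $i\sim j$, Cramer's rule shows that the coordinates of $\mathbf e_i-\mathbf e_j$ in this basis have modulus at most $K!$. Hence $|y_i-y_j|\le K^{K+1}\Delta$, and
\[
\diam P'_l\le K^{K+1}\Delta+2D\le(3K)^{\lambda K}D^\lambda.
\]
We also fix $\nu\in V^\perp$ such that $|\nu_i-\nu_j|\ge1$ whenever $i\not\sim j$. A large multiple of a generic vector of $V^\perp$ has this property. Note that $\nu_i=\nu_j$ when $i\sim j$.

Now fix coefficients with $\|a_y\|\le1$. The exponential sum over $P$ is $F=\sum_iz_iG_i$, where
\[
z_i(\xi)=e(-y_i\cdot\Sigma(\xi)),\qquad G_i(\xi)=\sum_{y\in P_i}a_y\,e(-(y-y_i)\cdot\Sigma(\xi)).
\]
On $\T^K=\{\mathbf w\in\mathbb C^K:|\mathbf w_i|=1\}$ consider the probability measure $\mathrm d\mathcal R=\prod_i(1+\operatorname{Re}\mathbf w_i)\dd\mathbf w$, and define
\[
\Theta(\xi,z)=\int_{\T^K}\Big\|\sum_i\mathbf w_iz_iG_i(\xi)\Big\|^q\dd\mathcal R(\mathbf w)\qquad(z\in\T^K).
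\]
Since $\int\mathbf w_i\dd\mathcal R=\frac12$, Jensen's inequality gives $\|F(\xi)\|^q\le2^q\,\Theta(\xi,z(\xi))$. (Riesz products are used in this way in the theory of vector-valued Sidon series \cite{PisierSidon}.) As a function of $z$, $\Theta$ is a convolution with $\mathcal R$. Therefore
\[
\Theta(\xi,z)=\sum_{\alpha\in\{-1,0,1\}^K}c_\alpha(\xi)z^\alpha,\qquad\|c_\alpha\|_\infty+\operatorname{Lip}c_\alpha\lesssim D^{q+1}\quad\text{on }2U.
\]
For the last bound we used $\sum_i\|G_i\|\le|P|\le D$ and $\sum_i\operatorname{Lip}G_i\lesssim D^2$.

For $t\in\R$ put $z^t(\xi)=(z_i(\xi)e(\nu_it))_i$. Replacing $z(\xi)$ by $z^t(\xi)$ does not change the terms with $\alpha\in V$. If $\alpha\notin V$, then $|\sum_i\alpha_iy_i|>\Delta$, so by \eqref{decay} the corresponding term has integral $O(D^{q+1}\Delta^{-\delta})=O(3^{-K})$ over $U$. Consequently, for every $t$,
\[
\int_U\Theta(\xi,z(\xi))\dd\xi=\int_U\Theta(\xi,z^t(\xi))\dd\xi+O(1).
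\]
Average over $t\in[-1,1]$ and apply \eqref{HYsum} in the variable $t$. We get
\[
\int_U\|F\|^q\lesssim1+\int_{\T^K}\int_U\Big(\sum_l\Big\|\sum_{i:\,P_i\subset P'_l}\mathbf w_iz_i(\xi)G_i(\xi)\Big\|^p\Big)^{q/p}\dd\xi\dd\mathcal R(\mathbf w).
\]
For fixed $\mathbf w$, the innermost sum is an exponential sum over $P'_l$ with coefficients of norm at most $1$. Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Creating gaps}
Let $N\ge2$ and $D_0\ge N$, and put $D_j=D_0^{2^j}$. We call a set \emph{$D_0$-gapped} if, for every $j\ge0$, no two of its points are at a distance in $(D_j,N^\kappa D_j]$. On such a set, $|y-\tilde y|\le D_j$ is an equivalence relation. Its classes, the \emph{$j$-clusters}, have diameter at most $D_j$ and mutual distances larger than $N^\kappa D_j$. The next lemma adapts the random partitions of \cite{CKR}, in the manner of Mendel and Naor \cite{MN}.

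\begin{lemma}\label{lemgaps}
Let $|P|=N\geq2$ and let $m\ge1$ be an integer. There are $D_0\in[N,(4N^\kappa)^{2m}]$ and a $D_0$-gapped set $P^*\subset P$ such that $A(P)\le mN^{1/m}A(P^*)$.
\end{lemma}

\begin{proof}
Put $L=4N^\kappa$. Choose $u\in\{m,\dots,2m-1\}$ uniformly at random, and let $D_0=L^u$. Independently, choose a uniformly random ordering of $P$ for each $j\ge0$. Let $P^*$ consist of the points $y$ such that, for every $j$, the first point of $P\cap B(y,2N^\kappa D_j)$ in the $j$th ordering lies in $B(y,D_j/2)$. All balls here are closed.

Suppose that $y,\tilde y\in P^*$ and $|y-\tilde y|\le N^\kappa D_j$. Each of the two first points lies in both of the larger balls, so they coincide, and $|y-\tilde y|\le D_j$. Thus $P^*$ is $D_0$-gapped.

Fix $y\in P$ and write $n_i=|P\cap B(y,L^i/2)|$. Given $u$, the probability that $y\in P^*$ is $\prod_{j\ge0}n_{u2^j}/n_{u2^j+1}$. The integers $u2^j$ are all distinct, and $\prod_{i\ge1}n_i/n_{i+1}\ge1/N$. So one of the $m$ conditional probabilities is at least $N^{-1/m}$, and $\mathbb P(y\in P^*)\ge m^{-1}N^{-1/m}$. The lemma now follows from
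\[
\sum_{y\in P}a_ye(-y\cdot\Sigma)=\mathbb E\sum_{y\in P^*}\frac{a_y}{\mathbb P(y\in P^*)}\,e(-y\cdot\Sigma).\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{globalA}}
Fix $\varepsilon>0$ and an integer $m\ge1/\varepsilon$. We may assume that $N=|P|$ is large in terms of $\varepsilon$. Let $P^*$ and $D_0$ be given by Lemma \ref{lemgaps}, and define the nondecreasing sequence
\[
\Lambda_j=\max\big\{A(Q)|Q|^{-1/p-\varepsilon}:\ \emptyset\ne Q\subset P^*,\ \diam Q\le D_j\big\}.
\]
Since $D_0\le(4N^\kappa)^{2m}$, \eqref{localA} with a sufficiently small exponent gives $\Lambda_0\lesssim_\varepsilon N^\varepsilon$. Lemma \ref{lemone}, applied to $j$-clusters, gives $\Lambda_{j+1}\le C_1\Lambda_j$.

Apply Lemma \ref{lemriesz} to the partition of $P^*$ into single points, with $D=N$. The resulting sets have diameter at most $(3N)^{\lambda N}N^\lambda\le N^{N^2}$. Hence
\begin{equation}\label{top}
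A(P^*)\lesssim\Lambda_J\,N^{1/p+\varepsilon},\qquad J=\lceil2\log_2N\rceil.
\end{equation}
The bound $\Lambda_J\le C_1^J\Lambda_0$ would still lose a power of $N$. We claim, however, that there is $C_2\ge1$, independent of $b$ and $\varepsilon$, such that
\begin{equation}\label{jump}
\Lambda_{j+b}\le C_2\Lambda_j\qquad\text{for all }j\ge0,\ b\ge1,\ N\ge N_0(b,\varepsilon).
\end{equation}

Choose an integer $K$ with $K^\varepsilon\ge C_1^b$, and let $Q\subset P^*$ have diameter at most $D_{j+b}$. Let $Q'$ be the union of the $j$-clusters of $Q$ with at most $|Q|/K$ points, and let $Q''=Q\setminus Q'$. Applying Lemma \ref{lemone} $b$ times, and summing over the $j$-clusters $Q_i$ of $Q'$, we get
\[
A(Q')\le C_1^b\Lambda_j\Big(\sum_i|Q_i|^{1+p\varepsilon}\Big)^{1/p}\le C_1^bK^{-\varepsilon}\Lambda_j|Q|^{1/p+\varepsilon}\le\Lambda_j|Q|^{1/p+\varepsilon}.
\]
The set $Q''$ consists of at most $K$ clusters, so we may apply Lemma \ref{lemriesz} with $D=D_j$. Let $c=\lceil\log_2(\lambda+1)\rceil$. If $N\ge(3K)^{\lambda K}$, the resulting sets have diameter at most $D_j^{\lambda+1}\le D_{j+c}$. Therefore
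\[
A(Q'')\lesssim\Lambda_{j+c}|Q|^{1/p+\varepsilon}\le C_1^c\Lambda_j|Q|^{1/p+\varepsilon}.
\]
This proves \eqref{jump}.

Finally, choose $b$ with $C_2^{1/b}\le2^\varepsilon$. Then $\Lambda_J\le C_2\,2^{\varepsilon J}\Lambda_0\lesssim_\varepsilon N^{3\varepsilon}$. By \eqref{top} and Lemma \ref{lemgaps}, $A(P)\lesssim_\varepsilon N^{1/p+5\varepsilon}$. This proves \eqref{globalA}, and with it Theorem \ref{thmeps}. \qed

\section{Proof of Theorems \ref{thmtype} and \ref{thmST}}

\subsection{Proof of Theorem \ref{thmST}}
We keep the notation of Section \ref{seceps}. It suffices to prove \eqref{localA} for $q=\rho$ and $p=p_0$, where $p_0'=\rho(1+2k/\gamma)$. Indeed, Section \ref{seceps} then gives $\mathrm R_X(p\to\rho)$ for $p<p_0$. Smaller $q$ follow from H\"older's inequality. Larger $q$ follow by interpolation with $\mathrm R_X(1\to\infty)$, which preserves the ratio $p'/q$.

Fix smooth functions $\psi$ and $\chi$ on $\R^n$, supported in $2U$ and $\frac12U$, and equal to $1$ on $U$ and $\frac14U$ respectively. For $R\ge1$ and a smooth $F:\R^n\to X$ supported in $2U$, put
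\[
\chi_{R,\zeta}(\xi)=\chi\big(R^{1/2}(\xi-\zeta)\big),\qquad V_RF(\zeta,x)=(\chi_{R,\zeta}F)^\vee(x),\qquad \mathrm d\mu_R(\zeta)=R^{n/2}\dd\zeta,
\]
and
\[
\|F\|_{(R)}=\Big(\int\|V_RF(\zeta,\cdot)\|_{L^r(\R^n;X)}^\rho\dd\mu_R(\zeta)\Big)^{1/\rho}.
\]
These are rescaled versions of Feichtinger's modulation space norms; see \cite{Groch}.

\begin{lemma}\label{lemmod}
Uniformly in $R,R'\ge1$, we have:
\begin{enumerate}
\item[(i)] $\|F\|_{L^\rho}\lesssim\|F\|_{(R)}\lesssim\|F^\vee\|_{L^r}$;
\item[(ii)] $\|F\|_{(R)}\lesssim\|F\|_{(R')}$ if $R\ge16R'$;
\item[(iii)] $\|e(t\cdot\phi)F\|_{(R)}\lesssim\|F\|_{(R)}$ if $t\in\R^k$ and $|t|_\infty\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fourier type gives $\|\chi_{R,\zeta}F\|_\rho\lesssim\|V_RF(\zeta,\cdot)\|_r$. Integrating the $\rho$th power in $\zeta$ yields the first inequality. Next, $\zeta\mapsto V_RF(\zeta,x)$ is the inverse Fourier transform of $z\mapsto F^\vee(x-z)\chi_{R,0}^\vee(z)$. By Minkowski's inequality and Fourier type,
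\[
\|F\|_{(R)}\le R^{\frac n{2\rho}}\|V_RF\|_{L^r_xL^\rho_\zeta}\lesssim R^{\frac n{2\rho}}\|\chi^\vee_{R,0}\|_r\|F^\vee\|_r\lesssim\|F^\vee\|_r.
\]

(ii) Let $I(\zeta')=\zeta'+\frac18(R')^{-1/2}U$. If $\zeta\in I(\zeta')$, then $\chi_{R,\zeta}=\chi_{R,\zeta}\chi_{R',\zeta'}$. Thus (i), applied to $\chi_{R',\zeta'}F$, gives
\[
\int_{I(\zeta')}\|V_RF(\zeta,\cdot)\|_r^\rho\dd\mu_R(\zeta)\lesssim\|V_{R'}F(\zeta',\cdot)\|_r^\rho.
\]
Now integrate against $\mu_{R'}$.

(iii) Only $\zeta\in3U$ contribute. The function $e(t\cdot\phi(\xi))\psi(R^{1/2}(\xi-\zeta))$ agrees with $e(t\cdot\phi)$ on the support of $\chi_{R,\zeta}$. After we remove the affine part of the phase at $\zeta$ and rescale, it has fixed compact support and uniformly bounded derivatives of each order. Its inverse Fourier transform therefore has bounded $L^1$ norm, and Young's inequality applies.
\end{proof}

Fix $P\subset\Z^d$ with $|P|=N\ge1$, and coefficients with $\|a_y\|\le1$. For a half-open cube $B\subset\R^d$ of side $R$, let $t_B\in\R^k$ consist of the last $k$ coordinates of its center, and put
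\[
F_B=\psi\sum_{y\in P\cap B}a_y\,e(-y\cdot\Sigma),\qquad\mathcal N(B)=\|e(t_B\cdot\phi)F_B\|_{(R)}.
\]
Split $P\cap B$ into $O(R^k)$ slices $P_t=\{y\in P\cap B:y''=t\}$. By (iii), (i) and H\"older's inequality,
\begin{equation}\label{trace}
\mathcal N(B)\lesssim\sum_t\Big\|\sum_{y\in P_t}a_y\,\psi^\vee(\cdot-y')\Big\|_r\lesssim\sum_t|P_t|^{1/r}\lesssim R^{k/\rho}|P\cap B|^{1/r}.
\end{equation}
For large cubes we use the following recursion instead. It is a form of the bush argument and of induction on scales, in the spirit of \cite{Bou91,Wolff}.

\begin{lemma}\label{lembush}
Let $K\ge16$ be an integer. Divide a cube $B$ of side $R\ge K$ into cubes $B'$ of side $R/K$. Then, with $C\geq1$ independent of $K$,
\[
\mathcal N(B)\le C\Big(\sum_{B'}\mathcal N(B')^r\Big)^{1/r}+C_KR^{-\frac\gamma{2\rho}}|P\cap B|.
\]
\end{lemma}

\begin{proof}
Divide the cubes $B'$ into $2^d$ families, so that distinct cubes of one family are at distance at least $R/K$. It suffices to treat one family. Let $\Gamma_{B'}(\zeta,x)=\|V_R(e(t_B\cdot\phi)F_{B'})(\zeta,x)\|$. We have to estimate, in $L^\rho(\mu_R;L^r)$, the function
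\[
\sum_{B'}\Gamma_{B'}\le\Big(\sum_{B'}\Gamma_{B'}^r\Big)^{1/r}+\sum_{B'\ne B''}(\Gamma_{B'}\Gamma_{B''})^{1/2}.
\]
This inequality is seen by singling out the largest term. By (iii) and (ii), the norm of $\Gamma_{B'}$ is $\lesssim\mathcal N(B')$. Since $\rho\ge r$, Minkowski's inequality takes care of the first term on the right.

Now let $G=(\Gamma_{B'}\Gamma_{B''})^{1/2}$. The kernel bound behind (iii) gives, after integration by parts,
\[
\Gamma_{B'}(\zeta,x)\lesssim1_{3U}(\zeta)\sum_{y\in P\cap B'}w_{R^{1/2}}\big(x+D\phi(\zeta)^Tt_B-\pi_\zeta y\big).
\]
Hence $\|G(\zeta,\cdot)\|_1\lesssim|P\cap B|$ for every $\zeta$. Moreover,
\[
\iint G^2\dd x\dd\mu_R\lesssim\sum_{y\in P\cap B'}\ \sum_{\tilde y\in P\cap B''}\int_{3U}\big(1+R^{-1/2}|\pi_\zeta(y-\tilde y)|\big)^{-2d}\dd\zeta.
\]
By \eqref{sublevel}, each integral on the right is $\lesssim(R^{1/2}/|y-\tilde y|)^\gamma\le K^\gamma R^{-\gamma/2}$. Finally, H\"older's inequality in $x$ gives $\|G\|_r^\rho\le\|G\|_1^{\rho-2}\|G\|_2^2$. Therefore
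\[
\int\|G(\zeta,\cdot)\|_r^\rho\dd\mu_R(\zeta)\lesssim K^\gamma R^{-\gamma/2}|P\cap B|^\rho.
\]
Summing over the pairs $B',B''$ completes the proof.
\end{proof}

Let $R_0=N^{2/(2k+\gamma)}$. For $R\ge R_0$ we have $R^{-\gamma/2}N\le R_0^k$, so the last term in Lemma \ref{lembush} is at most $C_KR_0^{k/\rho}|P\cap B|^{1/r}$. Starting from \eqref{trace}, induction on $j$ shows that every cube $B$ of side $K^jR_0$ satisfies
\[
\mathcal N(B)\lesssim_K(2C)^jR_0^{k/\rho}|P\cap B|^{1/r}.
\]
Choose $K$ with $K^\varepsilon\ge2C$. The set $P$ lies in such a cube with $K^j\le K(1+\diam P)$. By (i),
\[
A(P)\lesssim_\varepsilon(1+\diam P)^\varepsilon R_0^{k/\rho}N^{1/r}=(1+\diam P)^\varepsilon N^{1/p_0}.
\]
This is \eqref{localA}. \qed

\subsection{Proof of Theorem \ref{thmtype}}
The manifold $M$ is $\gamma$-curved for some $\gamma$. If $X$ has nontrivial type, it has Fourier type $r>1$ by Bourgain's theorem \cite{Bou82,Bou88}, and Theorem \ref{thmST} applies.

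Conversely, suppose that $\mathrm R_X(p\to q)$ holds with $p>1$. Testing as in the derivation of \eqref{localA}, we get
\[
\int_U\Big\|\sum_{j=1}^Na_j\,e(-y_j\cdot\Sigma(\xi))\Big\|\dd\xi\le C\Big(\sum_{j=1}^N\|a_j\|^p\Big)^{1/p}
\]
for all $a_j\in X$ and distinct $y_j\in\Z^d$. Take $y_j=L^j\mathbf e_d$ and let the integer $L$ tend to infinity. For each nonzero $\alpha\in\Z^N$ we have $|\sum_j\alpha_jy_j|\to\infty$. By \eqref{decay} and Weyl's criterion, the vector $(e(-y_j\cdot\Sigma))_j$ becomes equidistributed in $\T^N$. Hence
\[
\int_{\T^N}\Big\|\sum_jz_ja_j\Big\|\dd z\le C\Big(\sum_j\|a_j\|^p\Big)^{1/p},
\]
which says that $X$ has type $p$. \qed

\section{Proof of Theorem \ref{thmBG}}\label{secBG}

Here $n=d-1$. Let $\mathcal C$ be the class of smooth $\phi:\R^n\to\R$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|D^2\phi-J\|\le\frac12$ everywhere, for some constant diagonal matrix $J$ with entries $\pm1$. For such $\phi$,
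\begin{equation}\label{bilip}
\tfrac12|\xi-\eta|\le|\nabla\phi(\xi)-\nabla\phi(\eta)|\le\tfrac32|\xi-\eta|.
\end{equation}
Every compact subset of $M$ is covered by finitely many affine images of graphs $\Sigma(U)$ with $\phi\in\mathcal C$. To see this, normalize the Hessian at a point, rescale parabolically, and cut off the Taylor remainder. All constants in this section are uniform over $\mathcal C$.

Let $Y=X^*$, which has Fourier type $r$. For $g:U\to Y$ put
\[
Eg(x)=E_\phi g(x)=\int_Ug(\xi)e(x\cdot\Sigma(\xi))\dd\xi.
\]
Let $\mathbf n(\xi)=(-\nabla\phi(\xi),1)$, and for an integer $L$ let $\mathcal D_L$ be the partition of $U$ into cubes of side $1/L$. We follow the multilinear method of Bennett, Carbery and Tao \cite{BCT} and of Bourgain and Guth \cite{BG}. Lemma \ref{lemHY} can take the place of orthogonality in it because of the following case of Jensen's inequality: for $s\ge2$, $b_i\ge0$ and $m_i>0$,
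\begin{equation}\label{jensen}
\Big(\sum_ib_i^{s'}\Big)^{s/s'}\le\Big(\sum_im_i\Big)^{s-2}\sum_im_i^{2-s}b_i^s.
\end{equation}

\subsection{A multilinear estimate}
We use Guth's multilinear Kakeya inequality \cite{Guth}. Let $\mathcal T_1,\dots,\mathcal T_d$ be finite families of tubes of radius $L$ in $\R^d$. Suppose that unit directions chosen one from each family always have determinant at least $\sigma_0>0$ in modulus. Then, for $c_T\ge0$,
\begin{equation}\label{MK}
\int_{\R^d}\prod_{j=1}^d\Big(\sum_{T\in\mathcal T_j}c_T1_T\Big)^{1/n}\lesssim_{\sigma_0}L^d\prod_{j=1}^d\Big(\sum_{T\in\mathcal T_j}c_T\Big)^{1/n}.
\end{equation}
The iteration in the next proof is organized as in \cite{BD}.

\begin{lemma}\label{lemmulti}
Let $g_j$ be supported in $U_j\subset U$, with $\|g_j\|_{L^r(U;Y)}\le1$, for $1\le j\le d$. Suppose that $|\det(\mathbf n(\xi_1),\dots,\mathbf n(\xi_d))|\ge\sigma_0>0$ whenever $\xi_j\in U_j$. Then every cube $Q_R$ of side $R\ge1$ satisfies
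\[
\int_{Q_R}\prod_{j=1}^d\big(\|Eg_j\|^\rho*w_2\big)^{1/n}\lesssim_{\sigma_0,\varepsilon}R^\varepsilon.
\]
\end{lemma}

\begin{proof}
For a cube $\theta\subset U$ put
\[
m_{j,\theta}=\int_\theta\|g_j\|^r,\qquad H_{j,\theta}=m_{j,\theta}^{2-\rho}\,\|E(g_j1_\theta)\|^\rho,\qquad\mathcal H_{j,L}=\sum_{\theta\in\mathcal D_L}H_{j,\theta}*w_L.
\]
Cubes with $m_{j,\theta}=0$ are discarded. Suppose that a cube $\tau$ is a union of cubes of $\mathcal D_L$. Apply Lemma \ref{lemHY} and \eqref{jensen} with $s=\rho$, use $(\|h\|*w_L)^\rho\lesssim\|h\|^\rho*w_L$, and convolve with $w_L$. This gives
\begin{equation}\label{suborth}
H_{j,\tau}*w_L\lesssim\sum_{\theta\in\mathcal D_L,\ \theta\subset\tau}H_{j,\theta}*w_L.
\end{equation}
In particular $\|Eg_j\|^\rho*w_2\lesssim\mathcal H_{j,2}$, because $m_{j,U}\le1$. Also, H\"older's inequality gives $H_{j,\theta}\le|\theta|\,m_{j,\theta}$, so that $\mathcal H_{j,L}\lesssim L^{-n}$. We claim that, for every cube $Q$ of side $L^2$,
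\begin{equation}\label{inflate}
\int_Q\prod_j\mathcal H_{j,L}^{1/n}\le C_{\sigma_0}\int_Q\prod_j\mathcal H_{j,L^2}^{1/n}.
\end{equation}

Fix $j$ and $\theta\in\mathcal D_L$, and choose $\xi_\theta\in\theta\cap U_j$. The box
\[
T_\theta=\{x:\ |\pi_{\xi_\theta}x|_\infty\le L,\ |x_d|\le L^2\}
\]
lies in a tube of radius $O(L)$ in the direction $\mathbf n(\xi_\theta)$. Let $|\cdot|_\theta$ be the norm with unit ball $T_\theta$, and let $W_\theta=|T_\theta|^{-1}(1+|\cdot|_\theta)^{-4d}$. The set $\Sigma(\theta)-\Sigma(\xi_\theta)$ lies in a fixed dilate of the polar of $T_\theta$. A reproducing formula therefore gives $H_{j,\theta}\lesssim H_{j,\theta}*W_\theta$. Thus $H_{j,\theta}*w_L\lesssim G:=H_{j,\theta}*w_L*W_\theta$, and $G$ varies by a bounded factor on each translate of $T_\theta$.

Tile $\R^d$ by such translates $T$, keep those which meet $Q$, and set $c_T=\sup_TG$. The retained tiles lie in a fixed dilate $CQ$. Since $|Q|/|T_\theta|\lesssim L^n$ and $W_\theta*w_{L^2}\lesssim w_{L^2}$, we have for every $x\in Q$
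\[
\sum_Tc_T\lesssim|T_\theta|^{-1}\int_{CQ}G\lesssim L^n\,G*w_{L^2}(x)\lesssim L^n\,H_{j,\theta}*w_{L^2}(x).
\]
By \eqref{suborth} at scale $L^2$, the sum of the right side over $\theta\in\mathcal D_L$ is $\lesssim L^n\mathcal H_{j,L^2}(x)$. Now \eqref{MK} bounds the left side of \eqref{inflate} by $C_{\sigma_0}L^{2d}\prod_j\mathcal H_{j,L^2}(x)^{1/n}$. Averaging over $x\in Q$ proves \eqref{inflate}.

If $R=2^{2^i}$, then $i$ applications of \eqref{inflate} bound the integral in the lemma by a constant times
\[
C_{\sigma_0}^i\int_{Q_R}\prod_j\mathcal H_{j,R}^{1/n}\lesssim C_{\sigma_0}^i\lesssim_{\sigma_0,\varepsilon}R^\varepsilon.
\]
For a general $R$, pass to the next number of this form.
\end{proof}

\subsection{The linear estimate}
Write $s=p'$, and suppose first that
\begin{equation}\label{range}
1<p\le q\le\rho,\qquad s\ge\rho d/n,\qquad s>3q.
\end{equation}
Let $K$ be a large integer and $R\ge K$. Let $\mathcal A\le R^d$ be the supremum of $\int_{Q_R}\|E_\phi g\|^s$ over all $\phi\in\mathcal C$, all cubes $Q_R$ of side $R$, and all $g$ with $\|g\|_{L^{q'}(U;Y)}=1$. We shall show that $\mathcal A\lesssim_\varepsilon R^\varepsilon$.

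Fix $\phi$ and $g$, and note that $\|g\|_r\le1$. For $\tau\in\mathcal D_K$, with center $c_\tau$, put $u_\tau=E(g1_\tau)$ and $\alpha_\tau=\int_\tau\|g\|^{q'}$. We discard the cubes with $\alpha_\tau=0$. The phase
\[
\phi_\tau(\eta)=K^2\big(\phi(c_\tau+\eta/K)-\phi(c_\tau)-\nabla\phi(c_\tau)\cdot\eta/K\big)
\]
belongs to $\mathcal C$. With $\tilde g(\eta)=g(c_\tau+\eta/K)$, we have $\|u_\tau(x)\|=K^{-n}\|E_{\phi_\tau}\tilde g(\pi_{c_\tau}x/K,x_d/K^2)\|$. For large $K$ this change of variables maps $Q_R$ into a cube of side $R$. So, for every $Q_R$,
\begin{equation}\label{rescale}
\int_{Q_R}\|u_\tau\|^s\le K^{n+2-ns/q}\,\alpha_\tau^{s/q'}\mathcal A.
\end{equation}

Fix $x$, and let
\[
I(x)=\fint_{|z|_\infty\le K}\|Eg(x+z)\|^s\dd z,\qquad b_\tau=\Big(\fint_{|z|_\infty\le K}\|u_\tau(x+z)\|^s\dd z\Big)^{1/s}\le1.
\]
Let $\mathcal S$ be the set of $\tau$ with $b_\tau\ge K^{-n}\max_{\tau'}b_{\tau'}$. Choose $\tau_1,\dots,\tau_d\in\mathcal S$ to maximize the modulus of the determinant of the matrix with rows $\mathbf n(c_{\tau_j})$. Let $\sigma_1$ be the least singular value of this matrix.

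\emph{The case $\sigma_1\ge2d/K$.} By \eqref{bilip}, moving each $c_{\tau_j}$ within $\tau_j$ changes the matrix by at most $d/K$ in norm. So the cubes $\tau_j$ satisfy the hypothesis of Lemma \ref{lemmulti} with $\sigma_0=K^{-d}$. As $u_\tau$ has spectrum in a fixed ball, $b_\tau^\rho\lesssim_K\|u_\tau\|^\rho*w_2(x)$. Using $s/d\ge\rho/n$, we get
\begin{equation}\label{broad}
I(x)\le K^{2ns}\prod_jb_{\tau_j}^{s/d}\lesssim_K\prod_j\big(\|u_{\tau_j}\|^\rho*w_2(x)\big)^{1/n}.
\end{equation}

\emph{The case $\sigma_1<2d/K$.} There is a unit vector $v$ such that $|\mathbf n(c_\tau)\cdot v|\lesssim1/K$ for all $\tau\in\mathcal S$. This is clear if the maximal determinant is zero. Otherwise, Cramer's rule expresses each $\mathbf n(c_\tau)$ in terms of the rows with coefficients in $[-1,1]$, and we take a singular vector for $\sigma_1$. Thus the points $\nabla\phi(c_\tau)$ lie in a bounded set, within $O(1/K)$ of an affine hyperplane of $\R^n$. By \eqref{bilip}, $|\mathcal S|\lesssim K^{n-1}$.

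Apply Lemma \ref{lemHY} to $\sum_{\tau\in\mathcal S}u_\tau$. Then apply \eqref{jensen} with $m_\tau=\alpha_\tau^\beta$, where $\beta=(s/q'-1)/(s-2)\in[0,1]$. Since $\sum_\tau\alpha_\tau=1$,
\[
\Big(\sum_{\tau\in\mathcal S}m_\tau\Big)^{s-2}\le|\mathcal S|^{(1-\beta)(s-2)}=|\mathcal S|^{s/q-1}.
\]
The cubes outside $\mathcal S$ contribute at most $\max_\tau b_\tau$ to $I(x)^{1/s}$, and $\alpha_\tau^{1-s/q'}\ge1$. Hence
\begin{equation}\label{narrow}
I(x)\lesssim K^{(n-1)(s/q-1)}\sum_{\tau}\alpha_\tau^{1-s/q'}\,\|u_\tau\|^s*w_K(x).
\end{equation}

We now integrate in $x$, using $\int_{Q_R}\|Eg\|^s\lesssim\int_{Q_R}I$. We estimate \eqref{broad} by Lemma \ref{lemmulti}, summing over the possible $d$-tuples, and \eqref{narrow} by \eqref{rescale}. The result is
\[
\mathcal A\le CK^{3-s/q}\mathcal A+C_{K,\varepsilon}R^\varepsilon,
\]
with $C$ independent of $K$. Since $s>3q$, the first term can be absorbed for large $K$. By duality, \eqref{local} holds whenever \eqref{range} does.

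Finally, let $(p,q)$ be as in Theorem \ref{thmBG}, with $q\le\rho$. Choose $p_0>p$ which satisfies the same strict inequalities, and put $q_0=\max\{q,p_0\}$. We have $p_0<r$, and $p_0'>4$ is equivalent to $p_0'>3p_0$. So $(p_0,q_0)$ satisfies \eqref{range}. Theorem \ref{thmeps} gives $\mathrm R_X(p\to q_0)$, and hence $\mathrm R_X(p\to q)$. In particular, $\mathrm R_X(p\to\rho)$ holds whenever $p'>3\rho$. Interpolation with $\mathrm R_X(1\to\infty)$ then covers $q>\rho$. \qed

\section{Comments and examples}

\subsection{The curvature condition}\label{seccurved}
We verify the two facts stated before Theorem \ref{thmST}. By compactness, it suffices to prove \eqref{sublevel} for $\xi$ near a point $\xi_0$ and for $v$ near a unit vector $v_0$ with $\pi_{\xi_0}v_0=0$.

If $M$ is of finite type, some component of $\xi\mapsto\pi_\xi v_0$ has a nonzero directional derivative of some order $j\ge1$ at $\xi_0$. This derivative stays bounded away from zero for $(\xi,v)$ near $(\xi_0,v_0)$. The one-dimensional sublevel set estimate, applied on parallel lines, gives the bound $O(\eta^{1/j})$.

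If $M$ is a hypersurface with $\gamma$ nonzero principal curvatures, then $v_0''\ne0$, and $\xi\mapsto\pi_\xi v_0$ has rank at least $\gamma$ at $\xi_0$. Thus $\gamma$ of the components of $\pi_\xi v$ are part of a coordinate system, uniformly for $v$ near $v_0$. This gives the bound $O(\eta^\gamma)$.

\subsection{Sharpness of Theorems \ref{thmST} and \ref{thmBG}}
The space $\ell^{r'}$ has Fourier type $r$, and it already forces both conditions in \eqref{expected}.

\begin{prop}\label{propsharp}
Let $M$ be a hypersurface and $X=\ell^{r'}$, where $1<r\le2$. If $\mathrm R_X(p\to q)$ holds, then
\[
p'\ge\frac d{d-1}\,r'\qquad\text{and}\qquad p'\ge\frac{d+1}{d-1}\,q.
\]
\end{prop}

\begin{proof}
Define $E$ as in Section \ref{secBG} on a patch $\Sigma(U)\subset M$. By duality, $\|Eg\|_{L^{p'}(\ell^r)}\le C\|g\|_{L^{q'}(\ell^r)}$.

Let $(\mathbf e_\theta)$ be distinct coordinate vectors of $\ell^r$, and take $g=\sum_{\theta\in\mathcal D_R}\mathbf e_\theta1_\theta$. Then $\|g(\xi)\|=1$. For $|x|\le cR$, each of the $R^n$ coordinates of $Eg(x)$ has modulus $\gtrsim R^{-n}$, so $\|Eg(x)\|\gtrsim R^{-n/r'}$. Thus $R^{d/p'-n/r'}$ stays bounded as $R\to\infty$, which is the first condition.

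The second condition is Knapp's. Take $g=\mathbf e_\theta1_\theta$ for a single $\theta\in\mathcal D_L$. Then $\|Eg\|\gtrsim L^{-n}$ on a box of volume $\gtrsim L^{n+2}$, so $L^{(n+2)/p'-n/q}$ stays bounded as $L\to\infty$.
\end{proof}

\subsection{Comparison with interpolation}
A space $[X_0,H]_\vartheta$ with $H$ Hilbert and $0<\vartheta<1$ is superreflexive \cite{Pisier79}, and so are its subspaces and quotients. James \cite{James} constructed a nonreflexive space of type $2$. Theorem \ref{thmtype} therefore covers spaces which the interpolation argument of the introduction cannot reach, whatever scalar estimates one starts from. It also covers all uniformly convex spaces and all UMD spaces, since these have nontrivial type.

\end{document}
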